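\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\chain}{\mathsf{CHAIN}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{An Asymptotic Formula for the Zarankiewicz Numbers\\ of Ferrers Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chalermsook, Orgo and Zarsav showed that a $K_{k,k}$-free bipartite graph with $n$ vertices on each side has at most $9(k-1)n$ edges in Ferrers dimension three. In dimension four they placed the maximum, for fixed $k$, between $\Omega(n\log n/\log\log n)$ and $O(n\log n)$. We prove that it equals
\[
(2+o(1))\,(k-1)\,n\,\frac{\log(n/k)}{\log\log(n/k)}
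\]
as $n/k\to\infty$, uniformly in $k\ge2$. We also obtain an asymptotic formula for sides of different sizes, throughout the superlinear range. The same method gives the order of magnitude in every fixed dimension, odd or even, as a function of $k$ and both sizes. In dimension three we lower the constant from $9$ to $6$, show that it is at least $4$, and show that it is exactly $4$ for $k=2$.
\end{abstract}

\section{Introduction}

The Zarankiewicz problem asks how many edges a bipartite graph can have if it contains no biclique $K_{k,k}$. The general upper bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} is nearly quadratic for large $k$. For graphs defined by a few comparisons between coordinates, the answer is close to linear~\cite{BCSTT,TZ,CH}.

The number of comparisons is measured by the Ferrers dimension. A bipartite graph with sides $U$ and $V$ is a \textbf{chain graph} if its vertices can be ordered so that $u\in U$ and $v\in V$ are adjacent exactly when $u$ comes before $v$. The class $\chain^d$ consists of the intersections of $d$ chain graphs with a common bipartition. These are the graphs of \textbf{Ferrers dimension} at most $d$. Let $Z_{\chain^d}(m,n;k,k)$ be the largest number of edges in a $K_{k,k}$-free member with $|U|=m$ and $|V|=n$. We write $Z_{\chain^d}(n;k)$ when $m=n$.

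Chalermsook, Orgo and Zarsav~\cite{COZ} found a dichotomy between dimensions three and four. They proved $Z_{\chain^3}(n;k)\le9(k-1)n$, and deduced from a construction of Chazelle~\cite{Chazelle} that $Z_{\chain^4}(n;k)=\Omega(kn\log n/\log\log n)$ for fixed $k\ge2$. Their upper bound for $d\ge3$ is $O(kn\log^{d-3}n)$.

\subsection{Our contributions}

Logarithms are to base $2$. For $m\ge n\ge k\ge2$ and $m\ge4k$, put
\begin{equation}\label{eq:RL}
R=\frac mn\log\frac mk,\qquad \Lambda=\frac{\log(m/k)}{\log R}.
\end{equation}
Then $R\ge2$ and $\Lambda\ge1/2$. Our main result sharpens both sides of the dichotomy.

\begin{theorem}[Sharpened dichotomy]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For $n\ge k\ge2$,
\[
4(k-1)n-O(k\sqrt{kn})\le Z_{\chain^3}(n;k)\le6(k-1)n .
\]
Moreover, $Z_{\chain^3}(n;2)=4n-O(\sqrt n)$.
\item[(b)] As $\Lambda\to\infty$, uniformly in $m,n,k$,
\[
Z_{\chain^4}(m,n;k,k)=(1+o(1))\,(k-1)(m+n)\,\Lambda .
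\]
In particular, as $n/k\to\infty$,
\[
Z_{\chain^4}(n;k)=(2+o(1))\,(k-1)\,n\,\frac{\log(n/k)}{\log\log(n/k)} .
\]
\end{enumerate}
\end{theorem}

Our second result covers every dimension. It also shows that $\Lambda\to\infty$ is exactly the range in which dimension four allows more than $O(km)$ edges.

\begin{theorem}\label{thm:high}
For every fixed $d\ge2$, and all $m\ge n\ge k\ge2$ with $m\ge4k$,
\[
Z_{\chain^d}(m,n;k,k)=\Theta_d\bigl(km\,\Lambda^{\lfloor d/2\rfloor-1}\bigr).
\]
\end{theorem}

Table~\ref{tab} summarizes the balanced case. We do not determine the leading constant for $d=3$ and $k\ge3$, or for $d\ge5$. One step uses compactness, so the proof gives no explicit rate for the $o(1)$ term.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Class} & \textbf{This paper} & \textbf{Upper bound in \cite{COZ}}\\
\hline
$\chain^3$, $k=2$ & $(4-o(1))n$ & $9n$\\
$\chain^3$ & at most $6(k-1)n$ & $9(k-1)n$\\
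$\chain^4$ & $(2+o(1))(k-1)n\Lambda$ & $O(kn\log n)$\\
$\chain^d$, $d\ge5$ & $\Theta(kn\Lambda^{\lfloor d/2\rfloor-1})$ & $O(kn\log^{d-3}n)$\\
\hline
\end{tabular}
\caption{Bounds for $m=n$, where $\Lambda=\log(n/k)/\log\log(n/k)$.}\label{tab}
\end{table}

\textbf{Comparison to known results:}
Chan and Har-Peled~\cite{CH} proved the bound $O(kn(\log n/\log\log n)^{r-1})$ for incidences between points and boxes in $\R^r$. These graphs form a subclass of $\chain^{2r}$. For $\chain^d$, a theorem of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} gives $O(kn(\log n/\log\log n)^{d-1})$, which is weaker than the bound of~\cite{COZ}.

We borrow from~\cite{CH} the use of a tree of large degree with a linear bound at each node. For points and rectangles this works because each rectangle is handled at a single node. In $\chain^4$, vertices of both sides may have edges at every height of the tree. Our main new ingredient, Proposition~\ref{prop:key}, shows that such edges are negligible. The division into bulky and thin edges in Section~\ref{sec:high} adapts an idea of~\cite{COZ}. The lower bounds for $d\ge4$ are a version of the point--box constructions in~\cite{Chazelle,BCSTT,Tomon}, with the parameters tuned.

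\textbf{Further related works:}
The exponent $\lfloor d/2\rfloor-1$ also appears in a lower bound of Afshani, Arge and Larsen~\cite{AAL} for dominance reporting. Recent almost-linear Zarankiewicz bounds concern hypergraphs of boxes~\cite{Chao} and valued vector spaces~\cite{Gou}. See~\cite{survey} for a survey.

\section{Preliminaries}

Throughout, $G=(U\cup V,E)\in\chain^d$ is $K_{k,k}$-free, with $|U|=m$ and $|V|=n$. Vertices of $U$ are \textbf{red} and those of $V$ are \textbf{blue}. We have linear orders $<_1,\dots,<_d$ on $U\cup V$, called coordinates, such that $uv\in E$ exactly when $u<_iv$ for all $i$. For $I\subseteq[d]$, the notation $w<_Iw'$ means $w<_iw'$ for all $i\in I$, and similarly for $\le_I$. Reversing all orders exchanges the roles of the colors.

An edge $e$ has red end $u(e)$ and blue end $v(e)$. For $F\subseteq E$, the sets $U(F)$ and $V(F)$ consist of the red and blue ends of its edges.

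\textbf{Levels.}
Assume the conditions of~\eqref{eq:RL}, and let $L=\lceil\log((m+n)/k)\rceil$. Then
\[
\log(m/k)\le L\le\log(m/k)+2\le2R.
\]
Cut the order $<_i$ into consecutive runs of $k$ vertices, the last possibly shorter, and number them from $0$. An \textbf{$i$-interval of height $j$} is the union of the runs numbered $s2^j,\dots,(s+1)2^j-1$, for some $s$. The \textbf{level} $\ell_i(e)$ is the least height of an $i$-interval that contains both ends of $e$.

Let $E^+$ be the set of edges whose level vector $\ell(e)$ lies in $[L]^d$. Any other edge has both ends in one run, so $|E\setminus E^+|\le dkm$. The following is immediate.

\begin{observation}\label{obs:sep}
A connected set of edges with $\ell_i\le j$ has all its vertices in one $i$-interval of height $j$. If $\ell_i(e)>j$, $w\le_iu(e)$ and $v(e)\le_iw'$, then the $i$-interval of height $j$ containing $w$ entirely precedes the one containing $w'$.
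\end{observation}

\textbf{Bundles.}
For $T\subseteq[d]$, a \textbf{$T$-bundle} at a vertex is the set of all its edges in $E^+$ with prescribed levels $(\ell_i)_{i\in T}$. Given an integer $h\ge1$ and $e\in E^+$, let $X_i(e)$ be the $i$-interval containing $u(e)$ whose height is the largest multiple of $h$ less than $\ell_i(e)$.

\begin{observation}\label{obs:X}
The interval $X_i(e)$ entirely precedes $v(e)$ in coordinate $i$. On the edges at a red vertex, $X_i$ takes at most $\lceil L/h\rceil$ values. On a $T$-bundle at a blue vertex, with $i\in T$, it takes at most $2^h$ values.
\end{observation}

For the last assertion, note that the red ends of the bundle lie in one interval of height $\ell_i$.

A \textbf{box} $B\subseteq[L]^d$ is a product of intervals of integers, and $|B|$ is its cardinality. The next proposition bounds a set of edges whose levels are spread out at both ends. It is proved in Section~\ref{sec:key}.

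\begin{proposition}\label{prop:key}
Let $d\ge4$, $r=\lfloor d/2\rfloor$ and $\rho=(r-1)/(2r)$. Fix $\sigma\in(0,1]$ and $\theta$ with $\rho/(\rho+\sigma)<\theta\le1/2$. Let $\mu\ge1$ and $E_0\subseteq E^+$. Suppose that, for every box $B$, every vertex has at most $k\mu|B|^\sigma$ edges of $E_0$ with level vector in $B$. Then
\[
|E_0|\le C\,k\,\mu^\theta L^{d\sigma\theta}\,m^{1-\theta}n^\theta ,
\]
where $C$ depends only on $d$, $\sigma$ and $\theta$.
\end{proposition}

\section{Warm-up: Graphs of Ferrers Dimension Three}

In this section $d=3$, and $m$ and $n$ are arbitrary. The first lemma gives the upper bounds in Theorem~\ref{thm:main}(a).

\begin{lemma}\label{lem:three}
We have $|E|\le3(k-1)(m+n)$. If $k=2$, then $|E|\le m+3n$.
\end{lemma}
\begin{proof}
Call an edge $uv$ \textbf{extreme} if $u$ is among the first $k-1$ vertices of $N(v)$ in some coordinate. There are at most $3(k-1)n$ extreme edges. Fix $u$, let $S$ be the set of $v\in N(u)$ with $uv$ not extreme, and put $s=|S|$.

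Let $v\in S$ and $\{i,j,l\}=[3]$. There are $k$ vertices $u'\in N(v)$ with $u'\le_iu$. Each is adjacent to every $v'\in S$ with $v\le_{\{j,l\}}v'$. So there are at most $k-1$ such $v'$, counting $v$ itself. Any two vertices are ordered the same way in some two coordinates, so $s\le1$ when $k=2$.

In general, let $a_i(v)$ be the number of $v'\in S$ with $v\le_iv'$. Inclusion--exclusion gives $a_j(v)+a_l(v)-s\le k-1$. Hence each $v$ satisfies $a_i(v)>(s+k-1)/2$ for at most one $i$. For each $i$, at least $(s-k+1)/2$ vertices satisfy this inequality. Thus $3(s-k+1)/2\le s$, that is, $s\le3(k-1)$.
\end{proof}

For dimension four we need the optimal coefficient on one side. We use the theorem of Clarkson and Shor~\cite{CS} that halfspaces cut off $O(sj^2)$ nonempty subsets of size at most $j$ from $s$ points in $\R^3$.

\begin{lemma}\label{lem:unbal}
For each $\eps\in(0,1)$ there is $C_\eps$ such that $|E|\le(1+\eps)(k-1)m+C_\eps kn$.
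\end{lemma}
\begin{proof}
Write $t=k-1$. If the red vertices of degree above $6t$ have $z$ edges in total, Lemma~\ref{lem:three} gives $z\le z/2+3tn$, so $z\le6tn$. Let $U'$ be the set of red vertices with degree in $((1+\eps)t,6t]$. It suffices to show that $|U'|=O_\eps(n)$.

Choose $Y\subseteq V$ by keeping each vertex independently with probability $p=\min\{1,12/(\eps t)\}$. Put $j=\lceil300/\eps\rceil$. Call $u\in U'$ \textbf{successful} if $|N(u)\cap Y|\le j$ and, in each coordinate, $Y$ contains one of the first $\lfloor\eps t/3\rfloor+1$ vertices of $N(u)$. The first condition fails with probability at most $6tp/j<1/4$. The second fails with probability at most $3e^{-4}<1/4$.

If $u$ is successful, all but at most $\eps t$ of its neighbors dominate the coordinatewise minimum of $N(u)\cap Y$. These neighbors number at least $k$. They are adjacent to every red vertex whose neighborhood has the same trace on $Y$. So at most $t$ successful vertices share a trace.

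Let $w_i$ be the rank of $w$ in coordinate $i$. Then $uv\in E$ exactly when $\sum_i4^{u_i}4^{-v_i}<1$. The traces are therefore cut off by halfspaces in $\R^3$, and successful vertices have $O(j^2|Y|)$ traces. Taking expectations gives $|U'|/2=O(tj^2pn)=O(n/\eps^3)$.
\end{proof}

\section{Graphs of Ferrers Dimension Four}

We prove the upper bound in Theorem~\ref{thm:main}(b), assuming Proposition~\ref{prop:key}. Fix $\eps\in(0,1/4)$ and set
\[
\mu=R^{1-\eps},\qquad h=\lfloor(1-2\eps)\log R\rfloor .
\]
As $\Lambda\to\infty$, both $m/k$ and $R$ tend to infinity, and $\lceil L/h\rceil=(1+o(1))\Lambda/(1-2\eps)$.

Call a $[4]$-bundle \textbf{heavy} if it has at least $k\mu$ edges. Let $E_U$ and $E_V$ be the unions of the heavy bundles at red and at blue vertices, respectively. Put $E_0=E^+\setminus(E_U\cup E_V)$.

\begin{lemma}\label{lem:heavy4}
We have $|E_V|\le(1+\eps+o(1))(k-1)m\lceil L/h\rceil$. The same holds for $E_U$, with $n$ in place of $m$.
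\end{lemma}
\begin{proof}
For a $1$-interval $X$, let $F_X=\{e\in E_V:X_1(e)=X\}$. In coordinate $1$, all of $U(F_X)$ precedes all of $V(F_X)$. So these vertices induce a $K_{k,k}$-free graph in $\chain^3$.

There are at most $|E_V|/(k\mu)$ heavy bundles at blue vertices. Observation~\ref{obs:X} therefore gives
\[
\sum_X|U(F_X)|\le m\lceil L/h\rceil,\qquad \sum_X|V(F_X)|\le\frac{2^h|E_V|}{k\mu}.
\]
Summing Lemma~\ref{lem:unbal} over $X$, we get
\[
|E_V|\le(1+\eps)(k-1)m\lceil L/h\rceil+C_\eps R^{-\eps}|E_V| .
\]
This proves the first bound. The argument did not use $m\ge n$, so it also applies with the colors exchanged.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(b)]
Here $\rho=1/4$. The set $E_0$ satisfies the hypothesis of Proposition~\ref{prop:key} with $\sigma=1$. Take $\theta=1/(5-\eps/2)$, so that $5\theta-1=\eps\theta/2$. Since $n/m\le L/R$ and $L\le2R$,
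\[
|E_0|=O\bigl(km\,L^{5\theta}R^{-\eps\theta}\bigr)=O\bigl(km\,L\,R^{-\eps\theta/2}\bigr)=o(km\Lambda).
\]
Adding $E_U$, $E_V$ and $E\setminus E^+$ gives
\[
|E|\le\Bigl(\frac{1+\eps}{1-2\eps}+o(1)\Bigr)(k-1)(m+n)\Lambda .
\]
Now let $\eps\to0$.
\end{proof}

\section{Higher Ferrers Dimension}\label{sec:high}

We prove the upper bound in Theorem~\ref{thm:high}, again assuming Proposition~\ref{prop:key}. Lemma~\ref{lem:three} covers $d\le3$, so let $d\ge4$ and $r=\lfloor d/2\rfloor$.

\begin{lemma}\label{lem:heavyd}
Let $|T|=d-1$, $h\ge1$ and $\mu=2^{d+2+h(d-1)}$. The $T$-bundles of size at least $k\mu$ at blue vertices contain at most $2^{d+1}km\lceil L/h\rceil^{r-1}$ edges in total. The same holds at red vertices, with $n$ in place of $m$.
\end{lemma}
\begin{proof}
By symmetry we treat blue vertices. Split each such bundle into at most $2^{h(d-1)}$ groups according to $(X_i(e))_{i\in T}$. For $J\subseteq[d]$ with $|J|=d-r$, call an edge $e$ \textbf{$J$-bulky} if its group contains at least $k$ edges $e'$ with $u(e')\le_Ju(e)$. Call $e$ \textbf{thin} if it is $J$-bulky for no $J$.

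Any two vertices are ordered the same way in at least $d-r$ coordinates. So if a group has $s$ thin edges, then $\binom s2\le2^d(k-2)s$, and $s\le2^{d+1}k$. Hence at most half of each bundle is thin.

Fix $J$ and a red vertex $u$. Write $[d]\setminus J=T'\cup\{l\}$ with $T'\subseteq T$ and $|T'|=r-1$. Suppose that $k$ of the $J$-bulky edges at $u$ have the same intervals $(X_i)_{i\in T'}$. Among them choose $uv$ with $v$ first in coordinate $l$. Its group supplies $k$ red vertices $u'\le_Ju$. Each such $u'$ is adjacent to the blue end $v'$ of each of the $k$ edges:
\begin{itemize}
\item on $J$, we have $u'\le_Ju<_Jv'$;
\item for $i\in T'$, we have $u'\in X_i(uv)=X_i(uv')$, and this interval precedes $v'$;
\item in coordinate $l$, we have $u'<_lv\le_lv'$.
\end{itemize}
This is a $K_{k,k}$, which is impossible. So $u$ has at most $k\lceil L/h\rceil^{r-1}$ edges that are $J$-bulky. Summing over $u$ and $J$ completes the proof.
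\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:high}]
Let $\sigma=(d-1)/d$. We have $(d-1)/(2r)<\rho+\sigma$. Indeed, the left side equals $\sigma$ for even $d$, and for odd $d$ it equals $1$ while $\rho\ge1/4>1/d$. Since also $\rho<\sigma$, we can fix $\theta\le1/2$ with
\[
\frac{\rho}{\rho+\sigma}<\theta<\frac{r-1}{d-1}.
\]
Put $\eta=\min\{\theta,\,r-1-(d-1)\theta\}>0$ and $h=\lceil(\eta/d)\log R\rceil$. Take $\mu$ as in Lemma~\ref{lem:heavyd}, so that $\mu=O(R^\eta)$.

Delete from $E^+$ every $T$-bundle of size at least $k\mu$, for all $T$ of size $d-1$. By Lemma~\ref{lem:heavyd}, this removes $O(km\Lambda^{r-1})$ edges. Let $E_0$ be the rest. Given a box $B$, let $T$ omit its longest side. This shows that each vertex has at most $k\mu|B|^\sigma$ edges of $E_0$ with level vector in $B$. Proposition~\ref{prop:key} and the inequality $Lm/n\ge R$ give
\[
|E_0|=O\bigl(km\,R^{\eta/2}L^{r-1-\eta}(n/m)^\eta\bigr)=O\bigl(km\,L^{r-1}R^{-\eta/2}\bigr)=O(km\Lambda^{r-1}).\qedhere
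\]
\end{proof}

\section{Edges with Spread Levels}\label{sec:key}

This section proves Proposition~\ref{prop:key}. We pass to an extremal set of edges and look for a walk in it that moves forward in every coordinate. The only obstructions are certain ``flat'' sets of coordinates. Extremality lets us overcome these with the first and last steps of the walk, and this produces a $K_{k,k}$.

\subsection{An extremal set of edges}

For a set $F$ of edges, put
\[
\Phi(F)=|U(F)|^{1-\theta}|V(F)|^\theta+|U(F)|^\theta|V(F)|^{1-\theta}\le2m^{1-\theta}n^\theta .
\]
Choose a nonempty $F\subseteq E_0$ and a box $B$ containing its level vectors so as to maximize
\[
\Gamma=\frac{|F|}{k\mu^\theta|B|^{\sigma\theta}\,\Phi(F)} .
\]
It suffices to bound $\Gamma$ in terms of $d$, $\sigma$ and $\theta$. We may assume $\Gamma\ge1$.

Let the $i$th side $B_i$ of $B$ contain $W_i$ integers. Normalize the levels by
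\[
\lambda_i(e)=(\ell_i(e)-\min B_i)/W_i\in[0,1).
\]
For $I\subseteq[d]$ and a positive integer $M$, the \textbf{$(I,M)$-class} of $e\in F$ is determined by $(\lfloor M\lambda_i(e)\rfloor)_{i\in I}$. Put $\gamma=\sigma\theta-\rho(1-\theta)$, which is positive.

\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
\item[(a)] $|F|\ge\Gamma k\max\{|U(F)|,|V(F)|\}$.
\item[(b)] Let $I\ne\emptyset$, $M\le\min_{i\in I}W_i$ and $F'\subseteq F$. Suppose the edges of $F'$ meet at most $A$ of the $(I,M)$-classes at each red vertex, and at most $A'$ at each blue vertex. If $A,A',C_0\ge1$ and $AA'\le C_0M^{\rho|I|}$, then $|F'|\le2^dC_0M^{-\gamma}|F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By hypothesis $|F|\le k\mu|B|^\sigma|V(F)|$. Using the first term of $\Phi$, we get
\[
\Gamma\le\bigl(|F|/(k|U(F)|)\bigr)^{1-\theta}.
\]
The bound for $V(F)$ is symmetric.

(b) Split $F'$ into its classes $F'_s$. Each has its level vectors in a box of size at most $(2/M)^{|I|}|B|$. Since $\theta\le1-\theta$, H\"older's inequality gives $\sum_s\Phi(F'_s)\le(AA')^{1-\theta}\Phi(F)$. The maximality of $\Gamma$ now yields
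\[
|F'|\le(2/M)^{\sigma\theta|I|}(AA')^{1-\theta}|F|\le2^dC_0M^{-\gamma}|F|.\qedhere
\]
\end{proof}

\subsection{Passing to a limit}

Suppose for a contradiction that $\Gamma\to\infty$ along a sequence of instances. The values of $k$ and $\mu$ may vary along the sequence. Fix a nonprincipal ultrafilter on the indices, and take all limits along it. Sets of edges now depend on the index, and a statement about them is understood to hold for a set of indices in the ultrafilter.

A set $S\subseteq F$ is \textbf{large} if $\lim|S|/|F|>0$, and \textbf{negligible} otherwise. A union of boundedly many negligible sets is negligible.

For edges $f$ and $g$, write $f\prec_Ig$ if $v(f)<_Iu(g)$. This relation is transitive, and for $I=\emptyset$ it always holds. We consider the following properties of a set $S\subseteq F$.
\begin{itemize}
\item $S$ is \textbf{$I$-flat} if no connected component of $S$ contains edges $f,g$ with $f\prec_Ig$.
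\item Coordinate $i$ is \textbf{red-constant} on $S$ if the maximum of $|\lambda_i(e)-\lambda_i(e')|$, over $e,e'\in S$ with a common red end, tends to $0$. \textbf{Blue-constant} is defined in the same way.
\end{itemize}
There are finitely many such properties, and each passes to subsets. So we can fix a large set $S$ such that \emph{each property either holds for $S$ or fails for every large subset of $S$}. From now on the terms refer to this $S$, and we call $I$ \textbf{flat} if $S$ is $I$-flat. The empty set is not flat.

Call coordinate $i$ \textbf{active} if $\{i\}$ is not flat. An active coordinate has $W_i\to\infty$. Otherwise $\ell_i$ would be constant on a large subset of $S$. Each component of that subset has its red vertices in the first half of one $i$-interval and its blue vertices in the second half. So the subset would be $\{i\}$-flat.

Also, an active coordinate is not both red-constant and blue-constant. Otherwise Lemma~\ref{lem:ext}(b), with $I=\{i\}$ and $A=A'=2$, would give $|S|/|F|=O(M^{-\gamma})$ for every fixed $M$.

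For $e\in S$, let $\alpha(e)$ be the distribution of $\lambda$ over the edges of $S$ at $u(e)$. Let $\beta(e)$ be its distribution over the edges of $S$ at $v(e)$. These are probability measures on $[0,1]^d$, and such measures form a compact metrizable space in the weak topology. Choose $e\in S$ uniformly at random, and let $(\alpha,c,\beta)$ be the limit in law of $(\alpha(e),\lambda(e),\beta(e))$. We use three facts, and their counterparts with the colors exchanged.
\begin{enumerate}
\item[(L1)] Conditionally on $\alpha$, the point $c$ has law $\alpha$.
\item[(L2)] If an open event has probability $\eta$ in the limit, then the limiting proportion of edges of $S$ that satisfy it is at least $\eta$.
\item[(L3)] If $i$ is red-constant, the $i$th marginal of $\alpha$ is almost surely the point mass at $c_i$. Otherwise it almost surely has no atoms.
\end{enumerate}
Fact (L1) holds before the limit and is preserved, and (L2) is the portmanteau theorem. The first part of (L3) follows because $\int|x_i-c_i|\,d\alpha(x)$ is continuous in $(\alpha,c)$.

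For the second part, suppose that with probability above some $\eta>0$ the marginal has an atom of mass above $\eta$. For each $M$, the event that some open interval of length $1/M$ has mass above $\eta$ is open, and it depends only on the red end. At each red vertex where it occurs, keep just the edges whose $\lambda_i$ lies in one such interval. By (L2) we keep at least $\eta^2|S|$ edges. Letting $M\to\infty$ slowly gives a large subset on which $i$ is red-constant. Hence $i$ is red-constant on $S$.

\subsection{Minimal flat sets}

For fixed $M$, a \textbf{block} is a connected component of the edges of $S$ in one $([d],M)$-class.

\begin{lemma}\label{lem:block}
Fix $M$ and a set $I$ that is not flat. For all $e\in S$ outside a negligible set, the block of $e$ contains edges with
$f\prec_If'\prec_Ie\prec_Ig'\prec_Ig$.
\end{lemma}
\begin{proof}
Let $S_1$ be the set of edges with no $\prec_I$-predecessor in their block. Each of the at most $M^d$ classes of $S_1$ is $I$-flat, so $S_1$ is negligible. Let $S_2$ be the set of edges outside $S_1$ all of whose predecessors in their block lie in $S_1$. Each class of $S_2$ is also $I$-flat, so $S_2$ is negligible. Every other edge has the required $f$ and $f'$. Successors are treated in the same way.
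\end{proof}

\begin{lemma}\label{lem:flat}
Let $I$ be a minimal flat set with $|I|\ge2$. Up to exchanging the colors, every $i\in I$ is blue-constant, and almost surely any two points of $\supp\alpha$ are comparable in the product order on $\R^I$.
\end{lemma}
\begin{proof}
Given $(\alpha,c,\beta)$, draw $a$ from $\alpha$ and $a'$ from $\beta$ independently. Then $(a,c,a')$ is the limit in law of $(\lambda(e_1),\lambda(e),\lambda(e_2))$. Here $e$ is a uniform edge of $S$, and $e_1$ and $e_2$ are uniform edges of $S$ at $u(e)$ and $v(e)$, respectively. Each of $e_1$ and $e_2$ is itself uniform on $S$.

Every $i\in I$ is active, so by (L3) we have $a_i\ne a'_i$ almost surely. Partition $I$ into
\[
I_0=\{i\in I:c_i>\max(a_i,a'_i)\},\quad I_1=\{i\in I\setminus I_0:a_i>a'_i\},\quad I_2=\{i\in I\setminus I_0:a'_i>a_i\}.
\]
We claim that
\begin{equation}\label{eq:trivial}
\text{almost surely, } I_1=I \text{ or } I_2=I .
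\end{equation}

Suppose not. Then some fixed partition with $I_1,I_2\ne I$ occurs with positive probability. For some $M$, it does so with a margin above $2/M$ in each of the displayed inequalities. By minimality, $I_1$ and $I_2$ are not flat. Lemma~\ref{lem:block} therefore lets us choose $e_1,e,e_2$ with these margins, together with edges
\[
f\prec_{I_1}f'\prec_{I_1}e_1\ \text{ in the block $H_1$ of $e_1$},\qquad
e_2\prec_{I_2}g'\prec_{I_2}g\ \text{ in the block $H_2$ of $e_2$}.
\]
Note that $v(f)$ and $u(e)$ are vertices of $H_1$, while $v(e)$ and $u(g)$ are vertices of $H_2$. We apply Observation~\ref{obs:sep} to show that $v(f)<_iu(g)$ for every $i\in I$.
\begin{itemize}
\item For $i\in I_1$, we have $v(f)<_iu(f')<_iv(f')<_iu(e)<_iv(e)$, and $\ell_i(f')$ exceeds every $i$th level in $H_2$. So $v(f)$ precedes all vertices of $H_2$.
\item For $i\in I_2$, we have $u(e)<_iv(e)<_iu(g')<_iv(g')<_iu(g)$, and $\ell_i(g')$ exceeds every $i$th level in $H_1$. So all vertices of $H_1$ precede $u(g)$.
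\item For $i\in I_0$, the level $\ell_i(e)$ exceeds every $i$th level in $H_1$ and $H_2$. So all vertices of $H_1$ precede all vertices of $H_2$.
\end{itemize}
Thus $f\prec_Ig$. Since $f$ and $g$ lie in one component of $S$, this contradicts flatness and proves~\eqref{eq:trivial}.

If $i$ is not red-constant, then (L1) and (L3) show that $\alpha\{x:x_i<c_i\}>0$ almost surely. The same holds for blue and $\beta$. So a coordinate $i\in I$ that is constant for neither color would lie in $I_0$ with positive probability, contrary to~\eqref{eq:trivial}. Hence each $i\in I$ is constant for exactly one color.

Suppose that $i\in I$ is blue-constant and $j\in I$ is red-constant. Then with positive probability $a_i<c_i=a'_i$ and $a'_j<c_j=a_j$. This puts $i$ in $I_2$ and $j$ in $I_1$, again contrary to~\eqref{eq:trivial}.

We may therefore assume that all of $I$ is blue-constant. Then $a'=c$ on $I$, and~\eqref{eq:trivial} says that $a$ and $c$ are almost surely comparable on $I$. Given $\alpha$, they are independent with law $\alpha$. Incomparability is an open condition, so the conclusion holds for all pairs in $\supp\alpha$.
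\end{proof}

The next lemma is where the value of $\rho$ matters.

\begin{lemma}\label{lem:up}
Let $J_1,\dots,J_t$ be disjoint minimal flat sets of size at least two, all of whose coordinates are blue-constant. Let $J$ be their union. Then almost surely
\[
\alpha\{x:x_i>c_i\text{ for all }i\in J\}>0 .
\]
\end{lemma}
\begin{proof}
The case $t=0$ is trivial, so let $t\ge1$. Define $\pi(x)\in\R^t$ by $\pi_s(x)=\sum_{i\in J_s}x_i$. Let $x,y\in\supp\alpha$ and $i\in J_s$. By Lemma~\ref{lem:flat}, the difference $x_i-y_i$ lies between $0$ and $\pi_s(x)-\pi_s(y)$.

Let $Y$ be the set of $y\in\supp\alpha$ with $\alpha\{x:x_i>y_i\text{ for all }i\in J\}=0$. No two points $y,y'\in Y$ have $\pi(y')>\pi(y)$ in all $t$ coordinates. Otherwise a neighborhood of $y'$ would contain a set of positive mass whose points are at least $y$ on $J$. Almost all of these points would be strictly larger on $J$, since those marginals have no atoms.

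Divide $\R^t$ into half-open cubes of side $1/M$. Each line of cubes in direction $(1,\dots,1)$ has at most one cube meeting $\pi(Y)$. So $Y$ splits into at most $C_1M^{t-1}$ parts, where $C_1$ depends only on $d$. Within a part, each coordinate in $J$ varies by less than $1/M$.

Suppose that $c\in Y$ with probability $\eta>0$. Put
\[
A=2C_1M^{t-1}/\eta,\qquad Q(c)=\{x:|x_i-c_i|<1/M\text{ for all }i\in J\}.
\]
The parts of mass at most $1/A$ have total mass at most $\eta/2$. By (L1), the open event $\alpha(Q(c))>1/A$ therefore has probability at least $\eta/2$. By (L2), the set $S'$ of edges satisfying it has $\lim|S'|/|S|\ge\eta/2$.

At a red vertex, choose one edge $e$ of $S'$ from each $(J,M)$-class that occurs there. No point lies in more than $3^d$ of the sets $Q(\lambda(e))$, so at most $3^dA$ classes occur. At a blue vertex at most $2^d$ classes occur, because $J$ is blue-constant.

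Since $|J|\ge2t$ and $t\le r$, we have $t-1\le\rho|J|$. Lemma~\ref{lem:ext}(b) now gives $|S'|/|F|=O(M^{-\gamma})$, with a constant independent of $M$. For large $M$ this contradicts the lower bound on $|S'|$.
\end{proof}

\subsection{Finding the biclique}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take a maximal family of pairwise disjoint minimal flat sets. Let $P_0$ be the union of its singletons. By Lemma~\ref{lem:flat}, every other member is entirely blue-constant or entirely red-constant. Let $P_1$ and $P_2$ be the unions of the members of these two kinds, respectively. The set $P_3$ of remaining coordinates is not flat, by maximality.

Apply Lemma~\ref{lem:up} to $P_1$, and with the colors exchanged to $P_2$. For some $M$, the open event
\[
\alpha\{x:x_i>c_i+1/M\ \ \forall i\in P_1\}>1/M,\qquad
\beta\{x:x_i>c_i+1/M\ \ \forall i\in P_2\}>1/M
\]
has positive probability. So the edges satisfying it form a large set. Remove those with an end whose degree in $S$ is less than $kM$; by Lemma~\ref{lem:ext}(a), they are negligible. Some $([d],M)$-class of what remains is large, and hence not $P_3$-flat. One of its components $H$ therefore contains edges $f\prec_{P_3}g$.

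By construction, $S$ has $k$ edges $u(g)v'$ whose level in each coordinate of $P_1$ exceeds all levels of $H$ in that coordinate. Likewise, it has $k$ edges $u'v(f)$ with this property on $P_2$. We check that $u'<_iv'$ for all these $u'$ and $v'$ and every $i$.
\begin{itemize}
\item For $i\in P_0$, the vertices $u'$ and $v'$ lie in one component of the $\{i\}$-flat set $S$. So $u'<_iv'$.
\item For $i\in P_1$, Observation~\ref{obs:sep} shows that all vertices of $H$ precede $v'$. So $u'<_iv(f)<_iv'$.
\item For $i\in P_2$, it shows that $u'$ precedes all vertices of $H$. So $u'<_iu(g)<_iv'$.
\item For $i\in P_3$, we have $u'<_iv(f)<_iu(g)<_iv'$.
\end{itemize}
Thus $G$ contains $K_{k,k}$. This contradiction shows that $\Gamma$ is bounded.
\end{proof}

\section{Lower Bounds}

For $d\ge2$, the class $\chain^d$ is closed under disjoint unions: list the graphs one after another in the first coordinate, and in the opposite order in the second. It is also closed under duplicating vertices. As in~\cite{COZ}, replacing each vertex of a $K_{2,2}$-free graph by $k-1$ copies gives a $K_{k,k}$-free graph. We pad our examples with isolated vertices where needed.

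\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
Let $a_1=(-2,1,1)$, $a_2=(1,-2,1)$ and $a_3=-a_1-a_2$. For each $x=ia_1+ja_2$ with $i,j\in[s]$, place a red vertex at $x$ and a blue vertex at $x+(\frac32,\frac32,\frac32)$.

The red vertex of $x$ is adjacent to the blue vertex of $y$ exactly when $x-y\le(1,1,1)$. The entries of $x-y$ are congruent modulo $3$ and sum to zero. So this happens exactly when $x-y\in\{0,a_1,a_2,a_3\}$. The twelve differences of distinct elements of this set are distinct, so the graph is $K_{2,2}$-free. It has $s^2$ vertices on each side and $(2s-1)^2$ edges. Take $s=\lfloor\sqrt{n/(k-1)}\rfloor$ and replace each vertex by $k-1$ copies.
\end{proof}

The next construction uses Faure's point sets~\cite{Faure}.

\begin{lemma}\label{lem:net}
Let $r\ge2$ and $a\ge1$, let $b\ge r$ be prime, and put $D=\binom{a+r-2}{r-1}$. There is a $K_{2,2}$-free graph in $\chain^{2r}$ with $b^a$ red vertices, each of degree $D$, and $Db^{a-1}$ blue vertices.
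\end{lemma}
\begin{proof}
For a polynomial $f\in\mathbb F_b[z]$ of degree less than $a$ and for $i\in[r]$, expand $f$ in powers of $z-i$. Read the $a$ coefficients as the base-$b$ digits of an integer $y_i(f)$, with the constant term most significant. The red vertices are the points $y(f)\in\R^r$.

Let $s_1,\dots,s_r\ge0$ have sum $a-1$. Prescribing the first $s_i$ digits of $y_i$, for each $i$, defines an axis-parallel box. These $Db^{a-1}$ boxes are the blue vertices, and adjacency is containment. Containment is given by $2r$ comparisons, so the graph is in $\chain^{2r}$. Each point lies in exactly $D$ boxes.

Two different boxes with a common point have different vectors $(s_i)$. Together they prescribe $f$ modulo a polynomial of degree at least $a$. So they have only one common point.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main}(b) and~\ref{thm:high}]
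The graph $K_{m,k-1}$ settles Theorem~\ref{thm:high} when $d\le3$ or $\Lambda$ is bounded. So let $r=\lfloor d/2\rfloor\ge2$ and $\Lambda\to\infty$. Then $R\to\infty$ and $n/k=(m/k)^{1-o(1)}$.

Fix $\eps\in(0,1)$. Apply Lemma~\ref{lem:net} with a prime $b\in[R^{r-1},2R^{r-1}]$ and $a=\lfloor(1-\eps)\Lambda/(r-1)\rfloor$. Replace each vertex by $k-1$ copies. The number of points in the resulting graph is
\[
(k-1)b^a\le k(m/k)^{1-\eps+o(1)}=o(n).
\]
The ratio of boxes to points is
\[
D/b\le(\Lambda/R)^{r-1}\le\frac{n}{m\log R}=o(n/m).
\]

Take disjoint copies of this graph with $(1-o(1))m$ red points in total. They use only $o(n)$ blue boxes. Add copies with the colors exchanged, with $(1-o(1))n$ blue points and $o(n)$ red boxes. Every point has degree $(k-1)D$, so there are $(1-o(1))(k-1)(m+n)D$ edges.

In general $D=\Omega_d(\Lambda^{r-1})$ when $\eps=1/2$, which gives Theorem~\ref{thm:high}. For $r=2$ we have $D=\lfloor(1-\eps)\Lambda\rfloor$, and letting $\eps\to0$ gives Theorem~\ref{thm:main}(b).
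\end{proof}

\end{document}
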